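\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\l{\lambda}
\def\cK{{\mathcal K}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The spectrum of a convex body and the $L_p$ Minkowski problem]{On the spectrum of a convex body and the uniqueness of the $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hilbert--Brunn--Minkowski spectrum of every convex body is discrete, and that the reciprocal of each nonzero eigenvalue is $2$-Lipschitz in the logarithm of the Banach--Mazur distance. This confirms the continuity conjecture of He and Liu. We then prove an inverse function theorem that needs no regularity: if $n+1-p$ is not an eigenvalue of $K\subset\R^{n+1}$, the $L_p$ surface area measure maps a Hausdorff neighborhood of $K$ homeomorphically onto a weak neighborhood in the space of all finite Borel measures. For $0\le p<1$ it follows that the $L_p$ Minkowski problem has exactly one solution for every measure weakly close to the Lebesgue measure, even or not.
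\end{abstract}
\maketitle

\section{Introduction}

The classical Minkowski problem asks for a convex body $K\subset\R^{n+1}$ with a given surface area measure $S_K$ on $S^n$. The solution is unique up to translation and depends continuously on the measure, which need not have a density \cite{Sch}. The $L_p$ Minkowski problem of Lutwak \cite{Lut} prescribes instead
\[
dS_{K,p}=h_K^{1-p}\,dS_K,
\]
where $h_K$ is the support function. For smooth data this is the Monge--Amp\`ere equation
\begin{equation}\label{MA}
h^{1-p}\det(\nabla^2h+h\,\mathrm{Id})=f,
\end{equation}
and $p=0$ gives the log-Minkowski problem for the cone volume measure.

For $p<1$ the main difficulty is uniqueness. In the even case with $p\in[0,1)$ it is tied to the $L_p$ Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Building on \cite{KM,CHLL,Put}, He and Liu \cite{HL} showed that the conjectured inequality implies uniqueness for smooth even data. A proof of the inequality was recently given in \cite{OAI}; see \cite{LSX} for centered bodies. Without symmetry, or for $p<0$, uniqueness fails in general \cite{CLZ,M1,BS}. One then asks where the problem is locally well posed. For smooth bodies and smooth perturbations this is a question about the spectrum of the linearized operator. The purpose of this paper is to develop the corresponding theory for all convex bodies and all measures.

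We first fix notation. Let $n\ge1$ and let $B$ be the unit ball of $\R^{n+1}$. We write $\cK$ for the convex bodies with the origin in their interior, with the Hausdorff topology, and $\cK_e$ for the origin-symmetric ones. The class $\cK^\infty_+$ consists of those $K\in\cK$ for which $h=h_K$ is smooth and $H=\nabla^2h+h\,\mathrm{Id}>0$. For such $K$ the Hilbert--Brunn--Minkowski operator of Kolesnikov and Milman \cite{KM} is
\[
L_Ku=H^{ij}(hu_{ij}+h_iu_j+h_ju_i),\qquad (H^{ij})=H^{-1}.
\]
It is self-adjoint with respect to $d\nu_K=h\,dS_K$, and its spectrum is invariant under $GL(n+1)$. By Hilbert's theorem \cite[Theorem 5.3]{KM}, the eigenvalues of $-L_K$ are
\[
0=\l_0<\l_1=\dots=\l_{n+1}=n<\l_{n+2}\le\cdots.
\]
The eigenfunctions for $0$ are the constants, and those for $n$ form the space $E_1=\{\langle v,x\rangle/h:v\in\R^{n+1}\}$. The logarithmic linearization of \eqref{MA} is $L_K+n+1-p$.

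For a general $K\in\cK$ the eigenvalues are defined through mixed volumes, as in \cite{Put,M1,HL}. Let $\cD\supset C^2(S^n)$ be the space of differences of support functions. For $f,g\in\cD$ put
\[
Q_K(f,g)=-n(n+1)V(f,g,K,\dots,K),\qquad N_K(f,g)=\int_{S^n}\frac{fg}{h_K}\,dS_K,
\]
and
\begin{equation}\label{minmax}
\l_j(K)=n+\inf_E\ \max_{0\ne f\in E}\frac{Q_K(f,f)}{N_K(f,f)},\qquad j\ge0.
\end{equation}
The infimum runs over subspaces $E\subset\cD$ of dimension $j+1$ on which $N_K$ is positive definite. It is $+\infty$ if there is no such subspace, as happens for polytopes when $j$ is large. For $K\in\cK_e$, the same formula with even functions defines $\l_{j,e}(K)$. For smooth bodies these are the usual eigenvalues, and we check in Section \ref{sec:even} that $\l_{1,e}$ is the quantity studied in \cite{HL}.

Upper semicontinuity in $K$ is immediate from \eqref{minmax}. Lower semicontinuity is not, because the coefficients of $L_K$ involve second derivatives of $h$, which may degenerate or blow up along a convergent sequence. He and Liu \cite[Conjecture 5]{HL} posed the following.

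\begin{conj}[He--Liu]\label{conj}
The function $\l_{1,e}$ is continuous on $\cK_e$.
\end{conj}

The best result in this direction that we know concerns polytopes \cite{HI2}; see also \cite{HI1}.

\begin{thm}[Hu--Ivaki]
Let $n\ge2$. If polytopes $P_k\in\cK_e$ converge to a polytope $P\in\cK_e$, then $\l_{1,e}(P_k)\to\l_{1,e}(P)$.
\end{thm}

Our main theorem covers every eigenvalue of every convex body, with an explicit modulus of continuity. For $K,M\in\cK$ let
\[
d(K,M)=\max\frac{h_M}{h_K}\cdot\max\frac{h_K}{h_M}.
\]

\begin{thm}\label{main}
For all $K,M\in\cK$ and $j\ge1$,
\begin{equation}\label{lip}
\left|\frac1{\l_j(K)}-\frac1{\l_j(M)}\right|\le2\log d(K,M),\qquad
1-\frac n{\l_j(M)}\le d(K,M)^{2n}\left(1-\frac n{\l_j(K)}\right).
\end{equation}
The same inequalities hold for $\l_{j,e}$ on $\cK_e$. In particular, Conjecture \ref{conj} is true.
\end{thm}

By linear invariance, $d(K,M)$ may be replaced by the Banach--Mazur distance $\inf_{T\in GL(n+1)} d(TK,M)$. The constant $2$ depends neither on the dimension nor on $j$. Comparison with polytopes then shows that the spectrum is always discrete, and grows at least at the rate of the round sphere.

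\begin{cor}\label{discrete}
If $R^{-1}B\subset K\subset RB$, then $\l_j(K)\ge c(n,R)\,j^{2/n}$ for all $j\ge1$.
\end{cor}

We now return to the Minkowski problem. Finite nonnegative Borel measures on $S^n$ carry the weak topology.

\begin{thm}\label{ift}
Let $K\in\cK$ and $p\in\R$, and suppose that $n+1-p\ne\l_j(K)$ for all $j\ge0$. Then $M\mapsto S_{M,p}$ is a homeomorphism from an open neighborhood of $K$ in $\cK$ onto a weakly open neighborhood of $S_{K,p}$ in the space of all finite Borel measures.

If $K\in\cK_e$ and $n+1-p\neq\l_{j,e}(K)$ for all $j\ge0$, the same holds within $\cK_e$ and the even measures.
\end{thm}

For each $K$ only a discrete set of exponents is excluded. For each $p\ne1,n+1$ the hypothesis holds on an open dense subset of $\cK$ (Remark \ref{generic}). It cannot be dropped, as boxes show for $p=0$ and ellipsoids for $p=-n-1$.

Kolesnikov and Milman \cite{KM} proved local uniqueness of even solutions for $p>n+1-\l_{1,e}(K)$, in a $C^2$ neighborhood of a $C^2_+$ body $K$. He and Liu \cite[Section 2]{HL} described the local structure of the solution set in H\"older spaces. In Theorem \ref{ift} the body is arbitrary, the neighborhoods are Hausdorff and weak, and $n+1-p$ may lie in any gap of the spectrum. The theorem also gives existence, including in the supercritical range $p<-n-1$.

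Near the ball we obtain a global statement. For constant $f$, uniqueness in \eqref{MA} is the theorem of Brendle, Choi and Daskalopoulos \cite{BCD}. It was extended to nearby data by Chen, Feng and Liu \cite{CFL} for $n=2$, $p=0$, and then as follows \cite[Theorem 1.2]{BS}; see also \cite{HI3}.

\begin{thm}[B\"or\"oczky--Saroglou]\label{thmBS}
Let $0\le p<1$ and $0<\alpha<1$. If $\|f-1\|_{C^\alpha}$ is small enough, exactly one convex body containing the origin, possibly on its boundary, satisfies $dS_{K,p}=f\,dx$.
\end{thm}

We replace H\"older closeness by weak closeness, and require no density at all.

\begin{thm}\label{global}
Let $0\le p<1$. There is a weak neighborhood $\cW$ of the Lebesgue measure on $S^n$ such that each $\mu\in\cW$ equals $S_{K,p}$ for exactly one convex body $K$ containing the origin. This body lies in $\cK$ and depends continuously on $\mu$.
\end{thm}

For example, the discrete log-Minkowski problem has a unique solution for all sufficiently well distributed data, with no symmetry imposed on the data or the solution. The lower bound on $p$ is sharp. For $-n-1<p<0$, the bodies that are not determined by $S_{K,p}$ accumulate at the ball \cite[Theorem 1.6]{BS}. The neighborhoods in Theorems \ref{ift} and \ref{global} come from compactness arguments and are not explicit.

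The proofs do not use the log-Brunn--Minkowski inequality. They rest on two estimates in $L^1$. The first says that the variation of an eigenvalue is the integral of $\partial_t\log h$ against a signed measure whose mass is bounded in terms of the eigenvalue alone. We obtain it by combining the variation computed in \cite[Section 3]{HL} with Milman's centro-affine Bochner formula \cite{M2}. The second says that the Minkowski problem agrees with its linearization up to a quadratic error in $L^1$, with no dependence on curvature bounds.

\section{The Minkowski problem and variational formulas}

We use the classical theory in the following form \cite{Sch,CY}.

\smallskip
\noindent{\bf (M)} Let $K\in\cK^\infty_+$ and let $\phi>-1$ be smooth with $\int x\,\phi\,dS_K=0$. Then there is a convex body $M$, unique up to translation, with $dS_M=(1+\phi)dS_K$. It is smooth with positive curvature. If $M_k,M$ are convex bodies and $S_{M_k}\to S_M$ weakly, then suitable translates of $M_k$ converge to $M$. For even measures the bodies can be taken origin-symmetric, and then no translation is needed.

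\smallskip
The continuity of mixed volumes and of surface area measures gives the following.

\smallskip
\noindent{\bf (C)} Let $K_k\to K$ in $\cK$. Let $f_k\to f$ and $g_k\to g$, where each sequence is the difference of two uniformly convergent sequences of support functions. Then $Q_{K_k}(f_k,g_k)\to Q_K(f,g)$ and $N_{K_k}(f_k,g_k)\to N_K(f,g)$.

\smallskip
In particular $\cD$ may be replaced by $C^\infty(S^n)$ in \eqref{minmax}.

In the rest of this section $K\in\cK^\infty_+$, $\nu=\nu_K$, and $\|\cdot\|_q$ is the norm of $L^q(\nu)$. For smooth $f$ and $u$ set
\[
A_f=H^{-1}(\nabla^2f+f\,\mathrm{Id}),\qquad \Gamma(u)=hH^{ij}u_iu_j.
\]
The matrix $A_f$ is similar to a symmetric matrix, so $\tr A_f^2\ge0$. Moreover
\[
A_h=\mathrm{Id},\qquad \tr A_{hu}=(L_K+n)u,\qquad L_K(u^2)=2uL_Ku+2\Gamma(u).
\]
The expressions
\begin{align*}
Q_K(f,g)&=-\int f\,\tr A_g\,dS_K,\\
T(f_1,f_2,f_3)&=\int f_1\big(\tr A_{f_2}\tr A_{f_3}-\tr(A_{f_2}A_{f_3})\big)\,dS_K
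\end{align*}
are multiples of mixed volumes, so they are symmetric in their arguments. (If $n=1$, then $T=0$.) Hence
\[
Q_K(hu,hu)=\int(\Gamma(u)-nu^2)\,d\nu,\qquad N_K(hu,hu)=\int u^2\,d\nu,
\]
and \eqref{minmax} is the min-max formula for the eigenvalues of $-L_K$.

\begin{prop}\label{variation}
Let $K_t$ be a smooth path in $\cK^\infty_+$ and let $z=\partial_t\log h_{K_t}$. Suppose $-L_{K_t}w=\l w$, where $\l\ge n$, $\|w\|_2=1$, and $\l$, $w$ depend smoothly on $t$. Put $\kappa=\l-n$ and $A=A_{hw}$. Then
\begin{equation}\label{HF}
\dot\l=\int z\,\big(\tr A^2+\kappa(\l+1)w^2-2\kappa\,\Gamma(w)\big)\,d\nu,
\end{equation}
and
\begin{equation}\label{HFbound}
|\dot\l|\le2\l\kappa\,\osc z .
\end{equation}
\end{prop}

\begin{proof}
Let $f=hw$, so that $\tr A=-\kappa w$. The function $f$ is a critical point of $Q_K/N_K$ with critical value $\kappa$. Therefore $\dot\l=\dot Q-\kappa\dot N$, where we differentiate $Q_{K_t}(f,f)$ and $N_{K_t}(f,f)$ with $f$ held fixed.

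The derivative of $\tr A_f\det H$ is $(\tr A_f\tr A_{\dot h}-\tr(A_fA_{\dot h}))\det H$. Thus
\[
\dot Q=-T(f,f,\dot h)=-T(\dot h,f,f)=\int z\,(\tr A^2-\kappa^2w^2)\,d\nu.
\]
The derivative of $\det H$ is $\det H\,(L_K+n)z$. Thus
\[
\dot N=\int w^2(L_K+n-1)z\,d\nu=\int z\,\big((n-1-2\l)w^2+2\Gamma(w)\big)\,d\nu.
\]
Since $-\kappa-(n-1-2\l)=\l+1$, we obtain \eqref{HF}.

Next, the identity $T(h,f,f)=T(f,f,h)$ reads $\kappa^2-\int\tr A^2\,d\nu=-(n-1)\kappa$. This is the Bochner formula
\[
\int\tr A^2\,d\nu=\kappa(\l-1).
\]
Also $\int\Gamma(w)\,d\nu=\l$. So the nonnegative measures
\[
\big(\tr A^2+\kappa(\l+1)w^2\big)\,d\nu\qquad\text{and}\qquad 2\kappa\,\Gamma(w)\,d\nu
\]
both have mass $2\kappa\l$. The integrals of $z$ against them differ by at most $2\kappa\l\osc z$.
\end{proof}

\begin{prop}\label{smoothcase}
Theorem \ref{main} holds for $K,M\in\cK^\infty_+$.
\end{prop}

\begin{proof}
Let $K_t=(1-t)K+tM$. After conjugation by the square root of the density of $\nu_{K_t}$, the operators $-L_{K_t}$ form a self-adjoint holomorphic family of type (A) with compact resolvent. By \cite[Theorem VII.3.9]{Kato}, all eigenvalues and eigenfunctions can be arranged in branches that are analytic on $[0,1]$. One branch is identically zero, and the others satisfy $\l\ge n$.

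With $r=h_M/h_K$ we have $z=(r-1)/(1-t+tr)$, which is increasing in $r$. Hence
\[
\int_0^1\osc z\,dt=\log\max r-\log\min r=\log d(K,M).
\]
On a nonzero branch put $\gamma=1-n/\l\in[0,1)$. By \eqref{HFbound},
\[
\Big|\frac{d}{dt}\frac1\l\Big|\le2\osc z,\qquad|\dot\gamma|\le2n\gamma\osc z.
\]
Integration gives \eqref{lip} along each branch. These bounds are preserved when the eigenvalues at $t=0$ and at $t=1$ are put in increasing order. In the even case we restrict the operators to even functions.
\end{proof}

The second estimate controls the error made in linearizing the Minkowski problem.

\begin{lemma}\label{linear}
Let $K,M\in\cK^\infty_+$ satisfy $h_M=(1+u)h_K$ and $dS_M=(1+\phi)dS_K$, where $|u|,|\phi|\le\frac12$. Then $e=(L_K+n)u-\phi$ satisfies
\[
\|e\|_1\le7\|\phi\|_2^2+(n-1)\Big|\int u\phi\,d\nu\Big|.
\]
\end{lemma}

\begin{proof}
The matrix $H_K^{-1}H_M$ has positive eigenvalues and determinant $1+\phi$. By the arithmetic-geometric mean inequality and Taylor's formula,
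\begin{equation}\label{lower}
e=\tr(H_K^{-1}H_M)-n-\phi\ \ge\ n(1+\phi)^{1/n}-n-\phi\ \ge\ -2\phi^2.
\end{equation}
We bound the integral of $e$ by exchanging the roles of the two bodies. By the symmetry of $Q_M$,
\[
n\int h_K\,dS_M=\int h_M\tr(H_M^{-1}H_K)\,dS_M\ge n\int h_M(1+\phi)^{-1/n}\,dS_M.
\]
Since $n(1+\phi)^{1-1/n}\ge n+(n-1)\phi-2\phi^2$, this gives
\[
n\int(1+\phi)\,d\nu\ge\int(1+u)\big(n+(n-1)\phi-2\phi^2\big)\,d\nu.
\]
Therefore
\[
\int e\,d\nu=\int(nu-\phi)\,d\nu\le3\|\phi\|_2^2-(n-1)\int u\phi\,d\nu.
\]
Finally, \eqref{lower} gives $|e|\le e+4\phi^2$.
\end{proof}

\section{The proof of the main theorem}

Proposition \ref{smoothcase} shows that the eigenvalues have limits along smooth approximations of any body. It remains to identify these limits with \eqref{minmax}. For this we replace eigenfunctions by differences of support functions that stay in a compact family.

Fix $R\ge1$ and $\Lambda>0$, and let $\cK(R)$ be the set of $K\in\cK^\infty_+$ with $R^{-1}B\subset K\subset RB$. In the next two lemmas, constants depend only on $n$, $R$ and $\Lambda$. We write
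\[
\|u\|_W^2=\int(\Gamma(u)+u^2)\,d\nu.
\]

\begin{lemma}\label{sup}
If $K\in\cK(R)$, $-L_Kw=\l w$, $\l\le\Lambda$ and $\|w\|_2=1$, then $\|w\|_\infty\le C$.
\end{lemma}

\begin{proof}
We first prove a uniform Sobolev inequality, using Reilly's formula as in \cite{KM}. Let $u$ be smooth, and regard $f=hu$ as a function on $\partial K$ through the Gauss map. Let $a=\int f\,dS_K/V(K)$, and solve $\Delta\psi=a$ in $K$ with outer normal derivative $f$. Reilly's formula \cite{Rei} states that
\[
a^2V(K)=\int_K|D^2\psi|^2+\int_{\partial K}\big(f^2\tr\mathrm{II}+\mathrm{II}(\nabla\psi,\nabla\psi)-2\langle\nabla\psi,\nabla f\rangle\big),
\]
where $\mathrm{II}$ is the second fundamental form and $\nabla$ is the tangential gradient. Completing the square gives
\[
\int_K|D^2\psi|^2\le a^2V(K)+\int_{\partial K}\big(\mathrm{II}^{-1}(\nabla f,\nabla f)-f^2\tr\mathrm{II}\big)=a^2V(K)+Q_K(f,f).
\]
The right side is at most $C\|u\|_W^2$. Also
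\[
\int_K\partial_i\psi=\int_{\partial K}y_if-a\int_Ky_i,
\]
which is bounded in absolute value by $C\|u\|_2$.

The bodies in $\cK(R)$ are uniformly bi-Lipschitz equivalent to $B$, so the Poincar\'e and Sobolev trace inequalities hold on them with uniform constants. We apply these to $D\psi$, and use $|f|\le|D\psi|$ on $\partial K$. With $q=2+2/n$ we obtain
\begin{equation}\label{sobolev}
\|u\|_q\le C\|u\|_W.
\end{equation}
By approximation this holds for Lipschitz $u$.

Now we test the equation for $w$ with $|w|^{2s-2}w$, where $s\ge1$. This gives $\int\Gamma(|w|^s)\,d\nu\le s\l\int|w|^{2s}\,d\nu$. By \eqref{sobolev},
\[
\|w\|_{qs}\le(Cs)^{1/(2s)}\|w\|_{2s}.
\]
Iterating over $s=(q/2)^i$, $i\ge0$, proves the lemma.
\end{proof}

\begin{lemma}\label{approx}
There are $t_0>0$ and a function $\omega$, depending only on $n,R,\Lambda$, with $\omega(t)\to0$ as $t\to0$ and with the following property. If $K$ and $w$ are as in Lemma \ref{sup} and $0<t<t_0$, there is a convex body $M\subset CB$ such that
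\[
\Big\|\frac{h_M-h_K}{t\,h_K}-w\Big\|_W\le\omega(t).
\]
If $K\in\cK_e$ and $w$ is even, $M$ can be taken origin-symmetric with $\frac12K\subset M$.
\end{lemma}

\begin{proof}
If $\l=0$ or $\l=n$, we take a dilate or a translate of $K$. So assume $\kappa=\l-n>0$, and put
\[
\phi=t(L_K+n)w=-t\kappa w.
\]
By Lemma \ref{sup}, $|\phi|\le Ct$. Since $w$ is orthogonal to $E_1$, we have $\int x\,\phi\,dS_K=0$. Let $M$ be given by (M). The closure of $\cK(R)$ is compact. So, by the continuity statement in (M), we can translate $M$ so that $u=h_M/h_K-1$ satisfies $\|u\|_\infty\le\omega_1(t)$. Here $\omega_1(t)\to0$, uniformly in $K$ and $w$.

Let $e$ be as in Lemma \ref{linear}. By self-adjointness,
\[
\Big|\int u\phi\,d\nu\Big|=t\Big|\int w(\phi+e)\,d\nu\Big|\le Ct^2+Ct\|e\|_1.
\]
For small $t$, Lemma \ref{linear} therefore gives $\|e\|_1\le Ct^2$.

The function $\eta=u/t-w$ solves $(L_K+n)\eta=e/t$. Decompose it orthogonally as $\eta=a+\ell+\zeta$, where $a$ is constant, $\ell\in E_1$, and $\zeta$ is orthogonal to the constants and to $E_1$. Integrating the equation gives $|a|\le Ct$. Multiplying it by $\eta$ gives
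\[
\int\zeta(-L_K-n)\zeta\,d\nu\le\frac{\|\eta\|_\infty\|e\|_1}{t}+Ca^2\le C(\omega_1(t)+t).
\]
Since $\l_{n+2}(B)=2(n+1)$, Proposition \ref{smoothcase} yields $1-n/\l_{n+2}(K)\ge\frac12R^{-4n}$. Consequently
\[
\|a+\zeta\|_W^2\le C(\omega_1(t)+t).
\]

Write $\ell=\langle v,x\rangle/h_K$. Cauchy's projection formula gives $|v|\le C\|\ell\|_2$, and $\|\ell\|_2\le\|\eta\|_2\le C/t$. So $M-tv$ lies in $CB$. Replacing $M$ by $M-tv$ turns $\eta$ into $a+\zeta$, as required. In the even case $M$ is origin-symmetric and $v=0$.
\end{proof}

\begin{prop}\label{converge}
If $K_k\in\cK^\infty_+$ converge to $K\in\cK$, then $\l_j(K_k)\to\l_j(K)$ in $[0,\infty]$ for every $j$. The same holds for $\l_{j,e}$ in $\cK_e$.
\end{prop}

\begin{proof}
Applying (C) on a fixed subspace $E$ shows that $\limsup\l_j(K_k)\le\l_j(K)$.

For the reverse inequality, pass to a subsequence with $\l_j(K_k)\to\l_*<\infty$. Choose $R$ with $K_k\in\cK(R)$ for all $k$, and take $\Lambda=\l_*+1$. Let $w_{k,0},\dots,w_{k,j}$ be orthonormal eigenfunctions for the first $j+1$ eigenvalues of $K_k$. Fix $t<t_0$. Let $M_{k,i}$ be the bodies given by Lemma \ref{approx}, and put $g_{k,i}=(h_{M_{k,i}}-h_{K_k})/t$. Then, uniformly in large $k$,
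\begin{align*}
N_{K_k}(g_{k,i},g_{k,m})&=\delta_{im}+O(\omega(t)),\\
Q_{K_k}(g_{k,i},g_{k,m})&=(\l_i(K_k)-n)\delta_{im}+O(\omega(t)).
\end{align*}
By Blaschke's selection theorem, we may assume that $M_{k,i}\to M_i$ for each $i$. Put $g_i=(h_{M_i}-h_K)/t\in\cD$. By (C), the two matrices above converge to the matrices of $N_K$ and $Q_K$ on $g_0,\dots,g_j$. For small $t$ the span of these functions is therefore admissible in \eqref{minmax}, and
\[
\l_j(K)\le\l_*+O(\omega(t)).
\]
Now let $t\to0$. The even case is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Approximate $K$ and $M$ by bodies in $\cK^\infty_+$, origin-symmetric ones in the even case. Propositions \ref{smoothcase} and \ref{converge} give \eqref{lip} in the limit. If $K_k\to K$ in $\cK$, then $d(K_k,K)\to1$, so continuity follows.
\end{proof}

Linear invariance and the values $\l_0=0$, $\l_1=\dots=\l_{n+1}=n$ pass to all of $\cK$ in the same way.

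\begin{proof}[Proof of Corollary \ref{discrete}]
By Dudley's theorem \cite{Dud}, for $j\ge j_0(n,R)$ there is a polytope $P\in\cK$ with at most $j$ facets and $\log d(K,P)\le C(n,R)j^{-2/n}$. The form $N_P$ has rank at most $j$, so $\l_j(P)=\infty$. By \eqref{lip}, $1/\l_j(K)\le2Cj^{-2/n}$. For $1\le j<j_0$ we use $\l_j\ge n$.
\end{proof}

\begin{Remark}
The first inequality in \eqref{lip} is sharp up to its constant. For $n=1$, a regular $2m$-gon $P$ has $\l_{2m}(P)=\infty$, while $\l_{2m}(B)=m^2$ and $\log d(B,P)\sim\pi^2/(8m^2)$. So the constant $2$ cannot be replaced by a number smaller than $8/\pi^2$.
\end{Remark}

\section{The $L_p$ Minkowski problem for general measures}

\begin{proof}[Proof of Theorem \ref{ift}]
We treat the general case. In the even case all bodies, functions and measures below are taken even.

Put $\Lambda=n+1-p$. By Corollary \ref{discrete}, only finitely many eigenvalues of $K$ lie below $\Lambda$, say $J$ of them. By Theorem \ref{main} there are $\delta,r_0>0$ with the following property. Every body $M$ with $\|h_M-h_K\|_\infty\le2r_0$ lies in $\cK$, has exactly $J$ eigenvalues below $\Lambda$, and has none in $[\Lambda-\delta,\Lambda+\delta]$. For $r\le r_0$ consider the compact set
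\[
\cN_r=\{M:\|h_M-h_K\|_\infty\le r\}.
\]
The map $M\mapsto S_{M,p}$ is continuous on $\cN_r$. Constants below depend on $K$, $p$ and $r_0$, but not on $r$.

\smallskip
\noindent\emph{Step 1: the map is injective on $\cN_r$ when $r$ is small.}
Suppose $K_0,K_1\in\cN_r$ have the same $L_p$ surface area measure. Put
\[
u=\frac{h_{K_1}}{h_{K_0}}-1,\qquad\phi=(1+u)^{p-1}-1.
\]
Then $dS_{K_1}=(1+\phi)dS_{K_0}$, and for small $r$,
\begin{equation}\label{taylor}
|u|\le Cr,\qquad|\phi|\le C|u|\le\tfrac14,\qquad|\phi+(1-p)u|\le Cu^2.
\end{equation}

Choose $M_k\in\cK^\infty_+$ converging to $K_0$, and smooth $\phi_k\to\phi$ uniformly. We have $\int x\,\phi\,dS_{K_0}=0$, and the matrix $\int x\otimes x\,dS_{K_0}$ is positive definite. So after subtracting from $\phi_k$ linear functions that tend to zero, we may assume $\int x\,\phi_k\,dS_{M_k}=0$. By (M) there are smooth bodies $M_k'\to K_1$ with $dS_{M_k'}=(1+\phi_k)dS_{M_k}$. Then $u_k=h_{M_k'}/h_{M_k}-1$ converges uniformly to $u$.

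Let $\rho_k=(L_{M_k}+\Lambda)u_k$. With $e_k$ as in Lemma \ref{linear}, we have $\rho_k=e_k+\phi_k+(1-p)u_k$. That lemma and \eqref{taylor} give
\begin{equation}\label{resid}
\limsup_{k\to\infty}\int|\rho_k|\,d\nu_{M_k}\le C\int u^2\,d\nu_{K_0}.
\end{equation}
Write $u_k=u_k^-+u_k^+$, where $u_k^-$ is the projection onto the $J$ eigenfunctions of $M_k$ with eigenvalues below $\Lambda$. By Lemma \ref{sup}, $\|u_k^-\|_\infty\le C\|u_k\|_\infty$, and hence $\|u_k^--u_k^+\|_\infty\le C\|u_k\|_\infty$. Expanding in eigenfunctions,
\[
\delta\int u_k^2\,d\nu_{M_k}\le\int\rho_k\,(u_k^--u_k^+)\,d\nu_{M_k}\le C\|u_k\|_\infty\int|\rho_k|\,d\nu_{M_k}.
\]
Letting $k\to\infty$ and using \eqref{resid}, we find
\[
\delta\int u^2\,d\nu_{K_0}\le Cr\int u^2\,d\nu_{K_0}.
\]
If $Cr<\delta$, then $u=0$ on the support of $S_{K_0}$. Hence $S_{K_1}=S_{K_0}$, so $K_1=K_0+v$ for some $v$. The function $\langle v,x\rangle$ vanishes on that support, which forces $v=0$. We fix such an $r$.

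\smallskip
\noindent\emph{Step 2: the image contains a weak neighborhood of $S_{K,p}$.}
The bodies with $\|h_M-h_K\|_\infty=r$ form a compact set. By Step 1, its image does not contain $S_{K,p}$. Let $\cW$ be an open ball about $S_{K,p}$, in the bounded Lipschitz metric, that misses this image. This metric induces the weak topology, and $\cW$ is convex.

Choose a smooth body $K'\in\cN_r$ so close to $K$ that $S_{K',p}\in\cW$. Let $\mu\in\cW$ have a smooth positive density, and put $\mu_s=(1-s)S_{K',p}+s\mu$. Let $I$ be the set of $s\in[0,1]$ such that $\mu_s=S_{M,p}$ for some $M\in\cN_r$. Then $0\in I$, and $I$ is closed by compactness.

If $s\in I$, the corresponding body satisfies $\|h_M-h_K\|_\infty<r$, because $\mu_s\in\cW$. Its surface area measure has a positive Lipschitz density. Caffarelli's regularity theory \cite{Caf} and the Schauder estimates then give $M\in\cK^\infty_+$. The linearization $L_M+\Lambda$ is an isomorphism from $C^{2,\alpha}$ to $C^\alpha$, so $I$ is open by the implicit function theorem. Thus $1\in I$.

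Measures with smooth positive densities are dense in $\cW$, and the image of $\cN_r$ is compact. So this image contains $\cW$.

Finally, $\cU=\{M\in\cN_r:S_{M,p}\in\cW\}$ is open in $\cK$. A continuous injection on a compact set is a homeomorphism onto its image, so $\cU\to\cW$ is a homeomorphism.
\end{proof}

\begin{Remark}\label{generic}
Let $\Lambda\ne0,n$. The set of $K\in\cK$ for which $\Lambda$ is not an eigenvalue is open, by Theorem \ref{main} and Corollary \ref{discrete}. It is also dense. Indeed, a simplex has $\l_{n+2}=\infty$, so the set contains a smooth body $K_1$ close to a simplex. Given $K_0\in\cK^\infty_+$, no analytic eigenvalue branch along $(1-t)K_0+tK_1$ is identically $\Lambda$. Hence $\Lambda$ is an eigenvalue for at most countably many $t$.
\end{Remark}

To prove Theorem \ref{global} we must rule out solutions far from the ball. We follow the rescaling scheme of B\"or\"oczky and Saroglou \cite{BS}, observing that it needs only weak convergence. It relies on the following theorem of Saroglou \cite[Theorem 1.3]{Sar}.

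\smallskip
\noindent{\bf (S)} Let $0\le p<1$ and let $F\ne\{0\}$ be a proper subspace of $\R^{n+1}$. There is no convex body $K$ containing the origin such that $S_{K,p}$ is a positive multiple of the Lebesgue measure on $S^n\cap F$.

\begin{lemma}\label{compact}
Let $0\le p<1$, and let $K_k$ be convex bodies containing the origin. If $S_{K_k,p}$ converges weakly to the Lebesgue measure $dx$, then $K_k\to B$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence converging to $B$. For a positive definite matrix $T$ and a continuous function $\varphi$, the transformation rule for surface area measures gives
\begin{equation}\label{transform}
\int\varphi\,dS_{T^{-1}K,p}=\frac1{\det T}\int\varphi\Big(\frac{Tx}{|Tx|}\Big)|Tx|^p\,dS_{K,p}(x).
\end{equation}

By John's theorem there are positive definite $T_k$ such that $K_k'=T_k^{-1}K_k$ satisfies $B\subset K_k'-K_k'\subset\sqrt{n+1}\,B$. Let $s_k=\|T_k\|$. Along a subsequence, $K_k'$ converges to a convex body $K'$ containing the origin, and $T_k/s_k$ converges to a positive semidefinite $T\ne0$. Since $p<1$, we have $S_{K_k',p}\to S_{K',p}$ weakly.

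Apply \eqref{transform} with $T_k$, and take out the factor $c_k=s_k^p/\det T_k$. The remaining integrands are uniformly bounded because $p\ge0$. They converge locally uniformly off $S^n\cap\ker T$, which is a closed null set for $dx$. Taking $\varphi=1$ shows that $c_k\to c\in(0,\infty)$. Hence
\[
\int\varphi\,dS_{K',p}=c\int\varphi\Big(\frac{Tx}{|Tx|}\Big)|Tx|^p\,dx.
\]

Let $P$ be the orthogonal projection onto the range $F$ of $T$, and let $\tilde T=T+\mathrm{Id}-P$. Then $\tilde T^{-1}T=P$, and \eqref{transform} gives
\[
\int\varphi\,dS_{\tilde TK',p}=c\det\tilde T\int\varphi\Big(\frac{Px}{|Px|}\Big)|Px|^p\,dx.
\]
The right side defines a rotation invariant measure on $S^n\cap F$. By (S), $F=\R^{n+1}$, so $T$ is invertible.

Now $c_k=s_k^{p-n-1}/\det(T_k/s_k)$, so $s_k$ has a finite positive limit. Therefore $K_k$ converges to a convex body containing the origin whose $L_p$ surface area measure is $dx$. By Theorem \ref{thmBS} with $f=1$, this body is $B$.
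\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The ball has no eigenvalue in $(n,2n+2)$, and $n<n+1-p\le n+1$. So Theorem \ref{ift} gives a homeomorphism from a neighborhood $\cU$ of $B$ onto a weak neighborhood $\cW$ of $dx$. By Lemma \ref{compact}, after shrinking $\cW$, every convex body containing the origin with $S_{K,p}\in\cW$ belongs to $\cU$.
\end{proof}

\section{The first even eigenvalue}\label{sec:even}

Several extensions of $\l_{1,e}$ to nonsmooth bodies appear in the literature. We show that they all agree. Let $K\in\cK_e$ and $h=h_K$. For even $f\in\cD$ define
\[
\cR_K(f)=\frac{Q_K(f,f)+nN_K(f,f)}{\min_{a\in\R}N_K(f-ah,f-ah)}
\]
whenever the denominator is positive. The form $Q_K+nN_K$ is nonnegative and has $h$ in its kernel. So \eqref{minmax} gives $\l_{1,e}(K)=\inf\cR_K$.

Following \cite{KM,M1}, let $\underline\l_{1,e}(K)$ and $\overline\l_{1,e}(K)$ be the lower and upper limits of $\l_{1,e}$ along origin-symmetric $C^2_+$ bodies tending to $K$. The quantity of \cite{Put,M1} is
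\[
\l^C_{1,e}(K)=\inf_{M\in\cK_e}\cR_K(h_M).
\]
For $u\in C^2(S^n)$, He and Liu \cite{HL} define a measure $\mathfrak m_{K,u}$ as the weak limit of $H^{ij}u_iu_j\,dS$ along smooth approximations of $K$. They set
\[
\l_{1,e}(-L_K)=\inf_{u\in C^2_e(S^n)}\frac{\int h^2\,d\mathfrak m_{K,u}}{\min_{a\in\R}\int(u-a)^2\,d\nu_K}.
\]
They also ask whether this equals the lower and upper limits.

\begin{prop}
For every $K\in\cK_e$,
\[
\underline\l_{1,e}(K)=\overline\l_{1,e}(K)=\l^C_{1,e}(K)=\l_{1,e}(-L_K)=\l_{1,e}(K).
\]
\end{prop}

\begin{proof}
The lower and upper limits equal $\l_{1,e}(K)$ by Theorem \ref{main}.

Clearly $\l^C_{1,e}\ge\l_{1,e}$. Conversely, the even case of the proof of Proposition \ref{converge} with $j=1$ produces $M_1\in\cK_e$ such that
\[
\cR_K(h_{M_1})=\cR_K\Big(\frac{h_{M_1}-h}t\Big)\le\l_{1,e}(K)+O(\omega(t)).
\]
Letting $t\to0$ gives $\l^C_{1,e}=\l_{1,e}$.

For the remaining equality, let $\Phi$ be smooth and homogeneous of degree one on $\R^4\setminus\{0\}$. Choose $a$ large and then $b$ large, and put $\Psi(y)=a|y|+b\sum y_i$. Then $\Psi$ and $\Phi+\Psi$ are convex and increasing in each variable. So if $h_1,\dots,h_4$ are support functions, $\Phi(h_1,\dots,h_4)$ is the difference of two support functions that depend continuously on the $h_i$. This applies to $h_1(h_2-h_3)/h_4$ when the $h_i$ are positive with bounded ratios, since $\Phi$ may be modified outside the cone where it is evaluated.

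Let $K_k\to K$ be smooth and origin-symmetric. For $u\in C^2_e(S^n)$, the convergence $h_{K_k}u\to hu$ is therefore of the kind required in (C). Hence
\[
\int h^2\,d\mathfrak m_{K,u}=\lim_{k\to\infty}(Q_{K_k}+nN_{K_k})(h_{K_k}u,h_{K_k}u)=(Q_K+nN_K)(hu,hu),
\]
and so $\l_{1,e}(-L_K)=\inf_u\cR_K(hu)\ge\l_{1,e}(K)$.

Conversely, for smooth even $f$ take $u_k=f/h_{K_k}$. Then $hu_k\to f$ in the sense of (C), so $\cR_K(hu_k)\to\cR_K(f)$. This gives the opposite inequality.
\end{proof}

\end{document}
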